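\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathsf M}
\newcommand{\e}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\jl}{\langle\lambda\rangle}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{On semibounded Wiener--Hopf forms on arbitrary open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yafaev proved that a semibounded Wiener--Hopf form on the half-line is closable exactly when the measure representing its kernel is absolutely continuous. We characterize all open sets $\Omega\subset\R^d$ that can replace the half-line in this theorem. For general $\Omega$ the characterization is an a priori estimate. For intersections of convex and repetitive sets it is geometric: $\Omega$ has to contain the intersection of a half-space with a Bohr set.
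\end{abstract}

\maketitle

\section{Introduction. Main results}

{\bf 1.1.}
A Wiener--Hopf operator on a non-empty open set $\Omega\subset\R^d$ is formally the compression of a convolution to $L^2(\Omega)$. Its quadratic form is
\begin{equation}
w[f,f]=\int_\Omega\int_\Omega w(x-y)f(y)\ov{f(x)}\,dx\,dy,\qquad f\in C_0^\infty(\Omega),
\label{form}\end{equation}
where $w$ is a distribution on $\R^d$. We consider the kernels for which this expression is semibounded on $C_0^\infty(\R^d)$ or, equivalently, on a half-space. After adding a multiple of $\|f\|^2$, which does not affect closability, the Bochner--Schwartz theorem gives
\[
w(x)=(2\pi)^{-d}\int e^{-ix\cdot\lambda}d\M(\lambda),\qquad w[f,f]=\int|\wh f(\lambda)|^2d\M(\lambda).
\]
Here $\wh f(\lambda)=(2\pi)^{-d/2}\int e^{ix\cdot\lambda}f(x)dx$, and $\M$ always denotes a non-negative measure of at most polynomial growth. We say that $\M$ is \emph{closable on} $\Omega$ if the form \eqref{form} is closable in $L^2(\Omega)$, so that it defines a self-adjoint operator. Our starting point is the following result.

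\begin{theorem}[{\cite[Theorem 1.3]{Y1}}]\label{Yaf}
Let $d=1$. A measure $\M$ is closable on $\R_+$ if and only if it is absolutely continuous.
\end{theorem}

Absolutely continuous measures are closable on every open set. The substance of the theorem is the converse, and this statement becomes stronger as the set shrinks.

\begin{definition}
An open set $\Omega\neq\emptyset$ is \emph{detecting} if every measure closable on $\Omega$ is absolutely continuous.
\end{definition}

Our aim is to describe the detecting sets. The proof in \cite{Y1} rests on the F.~and M.~Riesz property of the half-line: a complex measure whose Fourier transform is square integrable there is absolutely continuous. This property turns out not to be necessary. For example, we shall see that all non-empty periodic open subsets of $\R$ are detecting, although the Fourier transform of a non-zero discrete measure may vanish on such a set.

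\medskip

{\bf 1.2.}
A \emph{Bohr set} is a set of the form
\begin{equation}
B=\{x\in\R^d:\ |e^{i\theta_h\cdot(x-x_0)}-1|<\e,\ h=1,\dots,N\},\qquad \e>0 .
\label{Bohr}\end{equation}
A set is \emph{thick} if it contains arbitrarily large balls. An open set $\Lambda$ is \emph{repetitive} if the function $u(x)=\min\{1,\dist(x,\R^d\setminus\Lambda)\}$ is uniformly recurrent: for all $R,\e>0$, the vectors $t$ with $\sup_{|x|\le R}|u(x+t)-u(x)|<\e$ are relatively dense. Examples are $\R^d$, periodic sets, and the sets built of unit cubes according to a point of a minimal subshift.

\begin{theorem}\label{main}
Let $\Omega=\Gamma\cap\Lambda\ne\emptyset$, where $\Gamma\subset\R^d$ is open and convex and $\Lambda$ is open and repetitive. Then $\Omega$ is detecting if and only if it contains the intersection of a half-space with a Bohr set.
\end{theorem}

Theorem~\ref{Yaf} is the case $\Gamma=\R_+$, $\Lambda=\R$. Each half of Theorem~\ref{main} comes from a result on arbitrary open sets.

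\begin{theorem}\label{suff}
Let $\Gamma\subset\R^d$ be an open set such that either
\begin{enumerate}[\rm(a)]
\item $\Gamma$ is a half-space, or
\item for some $c>0$ and all large $|x|$, the set $\Gamma$ contains one of the two balls of radius $c|x|$ centred at $x$ and $-x$.
\end{enumerate}
If $B$ is a Bohr set, then every open set $\Omega\supset\Gamma\cap B$ is detecting.
\end{theorem}

\begin{theorem}\label{nec}
Let $\Omega\subset\R^d$ be detecting and let $H$ be thick. Then there exist a Bohr set $B$ and a thick set $H'\subset H$ such that $B\cap H'$ is contained in $\Omega$ or in $-\Omega$.
\end{theorem}

The next example shows that density does not decide the matter.

\begin{example}
Let $\vartheta$ be irrational and $0<\e<1/2$. Let $\Omega_1$ be the union of the intervals $(n,n+1)$, $n\ge0$, with $\dist(n\vartheta,\Z)<\e$. Let $\Omega_2$ be the union of those with $\dist(n^2\vartheta,\Z)>\e$. Their densities in $\R_+$ are $2\e$ and $1-2\e$. By Theorem~\ref{suff}, the set $\Omega_1$ is detecting. By Weyl's estimate, $n^2\vartheta$ is equidistributed modulo $1$ on long pieces of any Bohr set of integers, uniformly in their position. So, by Theorem~\ref{nec}, the set $\Omega_2$ is not detecting.
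\end{example}

\medskip

{\bf 1.3.}
For general open sets the answer is not determined by the local geometry (see Subsection~7.1), but there is an exact analytic criterion. Put $\jl=1+|\lambda|$. For $s\ge0$, let $\mathcal M_s$ be the Banach space of complex Radon measures with
\[
\|\nu\|_s=\int\jl^{-s}d|\nu|(\lambda)<\infty .
\]
Its absolutely continuous elements, identified with their densities, form the subspace $L^1_s$. The part of $\nu$ visible from $\Omega$ is measured by the seminorm
\[
\|\nu\|_{\Omega,s}=\sup\Big\{\Big|\int\wh f\,d\nu\Big|:\ f\in C_0^\infty(\Omega),\ |\wh f(\lambda)|\le\jl^{-s}\Big\}.
\]

\begin{theorem}\label{crit}
For a non-empty open set $\Omega\subset\R^d$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\Omega$ is detecting.
\item No non-zero singular measure is closable on $\Omega$.
\item For all $s\ge0$ and $\e>0$ there exist a finite set $F\subset\R^d$ and a constant $C$ such that
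\begin{equation}
\|g\|_{L^1}\le\e\,\sup(-g)+C\sum_{t\in F}\|g\|_{\Omega+t,s}
\label{K}\end{equation}
for all real continuous functions $g$ on $\R^d$ supported in the closed unit ball.
\end{enumerate}
\end{theorem}

For comparison, the subsets of $\Z$ with the F.~and M.~Riesz property form a non-Borel family \cite{Ta}, which rules out a test of this kind for them. We also determine, for every $\Omega$, which singular parts a closable measure can have.

\begin{theorem}\label{major}
For a non-empty open set $\Omega$ and a measure $\M$ the following are equivalent.
\begin{enumerate}[\rm(i)]
\item Some measure $\M'\ge\M$ is closable on $\Omega$.
\item Such a measure exists with $\M'-\M$ absolutely continuous.
\item There is $s\ge 0$ such that, on each translate of $\Omega$, the kernel $w$ coincides with the Fourier transform of some function in $L^1_s$.
\end{enumerate}
\end{theorem}

\medskip

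{\bf 1.4.}
The discrete counterpart of Theorem~\ref{Yaf} is proved in \cite{Y2}. Closability of Toeplitz forms was later studied for the free semigroup \cite{JM} and relative to a second measure on the circle \cite{BMN}. These papers make use of shifts that preserve the underlying set. Our sets need not admit any.

Several of our tools have known models. The measures in Theorem~\ref{major} are analogues of Henkin measures \cite[Chapter~9]{Ru}. Riesz products corrected by small $L^1$ terms, which underlie Theorem~\ref{crit}, are used for another purpose in \cite{Oh}. Theorem~\ref{suff} combines Meyer's idea of localization in the Bohr topology \cite{Me} with arguments in the spirit of \cite{dLG} and \cite{Br}. The hardest result is Theorem~\ref{nec}. Its analytic part is inspired by Fefferman's counterexample \cite{Fe}. Its combinatorial part borrows the replacement of one point at a time from Lebedev and Olevskii \cite{LO}, and the idea of a topological characteristic factor from \cite{Gl,GHSWY}.

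Theorems~\ref{major}, \ref{crit} and \ref{suff} are proved in Sections~2, 3 and 4, respectively. Section~5 contains the combinatorial result from which Theorems~\ref{nec} and \ref{main} are deduced in Section~6. The limits of our results are discussed in Section~7.

\section{Closable measures. Generalities}

{\bf 2.1.}
Put $e_t(\lambda)=e^{it\cdot\lambda}$. Let $\kappa\ge0$ be a smooth function supported in the unit ball, with $\kappa(0)>0$ and integral $1$. Set $\kappa_\delta(\lambda)=\delta^{-d}\kappa(\lambda/\delta)$, $0<\delta\le1$. The equality $\|\nu\|_{\Omega,s}=0$ means that the distribution $\wh\nu$ vanishes on $\Omega$. Clearly,
\begin{equation}
\|\nu\|_{\Omega,s}\le\|\nu\|_s,\qquad\|e_t\nu\|_{\Omega,s}=\|\nu\|_{\Omega+t,s},\qquad\|\bar\nu\|_{\Omega,s}=\|\nu\|_{-\Omega,s}.
\label{rules}\end{equation}
A translation of $\wh f$ does not change the support of $f$. Hence, for compactly supported measures $\mu$,
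\begin{equation}
\|\nu*\mu\|_{\Omega,s}\le\|\nu\|_{\Omega,s}\int\jl^sd|\mu| ,
\label{conv}\end{equation}
and the same bound holds for the norm $\|\cdot\|_s$.

\begin{definition}
The space $\A_s=\A_s(\Omega)$ consists of all $\nu\in\mathcal M_s$ which, for every $t\in\R^d$, can be approximated by elements of $L^1_s$ in the seminorm $\|\cdot\|_{\Omega+t,s}$.
\end{definition}

This is a closed translation invariant subspace of $\mathcal M_s$, and $\A_s(\Omega+t)=\A_s(\Omega)$. Since $h*\kappa_\delta\to h$ in $L^1_s$ for $h\in L^1_s$, estimate \eqref{conv} gives
\begin{equation}
\lim_{\delta\to0}\|\nu-\nu*\kappa_\delta\|_{\Omega+t,s}=0,\qquad\nu\in\A_s,\quad t\in\R^d.
\label{moll}\end{equation}

\begin{lemma}\label{band}
If $\nu\in\A_s$ and $\nu'\in\mathcal M_s$ is absolutely continuous with respect to $|\nu|$, then $\nu'\in\A_s$.
\end{lemma}

\begin{proof}
By \eqref{rules}, $\A_s$ is invariant under multiplication by trigonometric polynomials. They are dense in $L^1$ of the finite measure $\jl^{-s}d|\nu|$.
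\end{proof}

\begin{lemma}\label{sing}
Suppose that $\A_s\ne L^1_s$. Let $h$ be continuous with compact support, let $F\subset\R^d$ be finite and $\e>0$. Then there is a singular measure $\nu\in\A_s$, supported in the $\e$-neighbourhood of $\supp h$, such that
\[
\|\nu\|_s\le\|h\|_s+\e,\qquad\|h-\nu\|_{\Omega+t,s}\le\e\quad(t\in F).
\]
If $h\ge0$, one can take $\nu\ge0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{band} and translation invariance, $\A_s$ contains singular probability measures $\sigma$ supported arbitrarily near $0$. Choose one supported in $\{|\lambda|<\e\}$ with $\|h-\sigma*h\|_s<\e/2$ and $\|\sigma*|h|\|_s<\|h\|_s+\e$. Let $\tau_n$ be the discrete measure with masses $n^{-d}h(j/n)$ at the points $j/n$, $j\in\Z^d$. Then $\sigma*\tau_n\in\A_s$ is singular, and $\|\sigma*|\tau_n|\|_s\to\|\sigma*|h|\|_s$. By \eqref{conv},
\[
\|\sigma*(\tau_n-h)\|_{\Omega+t,s}\le C\|\sigma-\sigma*\kappa_\delta\|_{\Omega+t,s}+\|\sigma*\kappa_\delta*(\tau_n-h)\|_s ,
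\]
where $C$ does not depend on $n$ or $\delta$. The first term is small for small $\delta$ by \eqref{moll}. For fixed $\delta$ the second tends to zero as $n\to\infty$. So we may take $\nu=\sigma*\tau_n$ with $n$ large.
\end{proof}

\begin{lemma}\label{lift}
For every $\mu\in\A_s$ there exists $\nu\in L^1_s$ such that
\[
\wh\nu=\wh\mu\ \text{ on }\Omega,\qquad\|\nu\|_s\le2^{s+2}\|\mu\|_{\Omega,s}.
\]
If $\A_s\neq L^1_s$, there is also a singular measure $\nu\in\A_s$ with these properties.
\end{lemma}

\begin{proof}
We may assume that $\|\mu\|_{\Omega,s}>0$. The functions $\jl^s\wh f$ are continuous and vanish at infinity. So the Hahn--Banach theorem yields $\mu'\in\mathcal M_s$ with $\|\mu-\mu'\|_{\Omega,s}=0$ and $\|\mu'\|_s=\|\mu\|_{\Omega,s}$. By \eqref{conv} and \eqref{moll}, the functions $\mu'*\kappa_\delta$ have norms at most $2^s\|\mu\|_{\Omega,s}$ and tend to $\mu$ in the seminorm. Thus there is $\nu_1\in L^1_s$ with
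\[
\|\nu_1\|_s\le2^{s+1}\|\mu\|_{\Omega,s},\qquad\|\mu-\nu_1\|_{\Omega,s}\le\tfrac12\|\mu\|_{\Omega,s}.
\]
If $\A_s\ne L^1_s$, Lemma~\ref{sing} lets us take a singular $\nu_1\in\A_s$ instead. Repeat the argument for $\mu-\nu_1$, and so on, and sum the resulting series.
\end{proof}

\medskip

{\bf 2.2.}
A measure $\M$ is closable on $\Omega$ exactly when the operator $Af=\wh f$ from $L^2(\Omega)$ to $L^2(\M)$, with domain $C_0^\infty(\Omega)$, is closable. This means that
\begin{equation}
f_j\in C_0^\infty(\Omega),\qquad f_j\to0\ \text{ in }L^2(\Omega),\qquad\wh f_j\to v\ \text{ in }L^2(\M)
\label{null}\end{equation}
imply $v=0$. A subsequence of $\wh f_j$ tends to zero Lebesgue almost everywhere. So $v$ always vanishes almost everywhere for the absolutely continuous part of $\M$.

\begin{lemma}\label{closA}
If $\M$ is closable on $\Omega$, $s>d$ and $\|\M\|_s<\infty$, then $\M\in\A_s$.
\end{lemma}

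\begin{proof}
Let $Y$ be the closure of $L^1_s$ in $\mathcal M_s$ for the seminorm $\|\cdot\|_{\Omega,s}$. As in \cite{Y1}, we use that the domain of $A^*$ is dense. For $u$ in this domain, Parseval's identity gives $\psi\in L^2\subset L^1_s$ with $\int\wh f\,\bar u\,d\M=\int\wh f\psi\,d\lambda$ for all $f\in C_0^\infty(\Omega)$. So $\bar u\M\in Y$. Since $\|u\M\|_s\le\|\M\|_{2s}^{1/2}\|u\|_{L^2(\M)}$, it follows that $u\M\in Y$ for all $u\in L^2(\M)$. Truncating $e_t$ to large balls, we obtain $e_t\M\in Y$ for all $t$. It remains to use \eqref{rules}.
\end{proof}

\begin{lemma}\label{vanish}
Let $\sigma$ be a finite measure, $0\le\sigma\le\M$. Suppose that for all $t\in\Q^d$ and $\e>0$ there exist $\psi\in L^2$ and $\nu\in\mathcal M_s$ such that
\begin{equation}
\wh{e_t\sigma}=\wh\psi+\wh\nu\quad\text{on }\Omega,
\label{corr}\end{equation}
$\|\nu\|_s\le\e$ and $\jl^s|\nu|\le\M$. Then \eqref{null} implies that $v=0$ $\sigma$-almost everywhere.
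\end{lemma}

\begin{proof}
By \eqref{corr} and the Schwarz inequality,
\[
\Big|\int\wh f_je_t\,d\sigma\Big|\le\|f_j\|_{L^2}\|\psi\|_{L^2}+\e^{1/2}\|\wh f_j\|_{L^2(\M)}.
\]
Letting $j\to\infty$ and then $\e\to0$, we see that the Fourier transform of the finite measure $v\sigma$ vanishes on $\Q^d$, and hence everywhere.
\end{proof}

If $\sigma\in\A_s$, then \eqref{corr} can be achieved with $\|\nu\|_s$ arbitrarily small. Indeed, choose a continuous compactly supported $\psi$ with $\|e_t\sigma-\psi\|_{\Omega,s}$ small and apply Lemma~\ref{lift} to $e_t\sigma-\psi$. We call $\nu$ a \emph{corrector} for $e_t\sigma$. It can be taken in $L^1_s$ or, if $\A_s\ne L^1_s$, singular and in $\A_s$.

\begin{proof}[Proof of Theorem~\ref{major}]
The kernel $w$ is a multiple of the complex conjugate of $\wh\M$. By Lemma~\ref{lift}, condition (iii) therefore means that $\M\in\A_s$ for some $s$. So (i) implies (iii) by Lemmas~\ref{closA} and \ref{band}. Trivially, (ii) implies (i).

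Let $\M\in\A_s$ and $\sigma=e^{-|\lambda|}\M\in\A_s$. For $t\in\Q^d$ and $n\ge1$ choose correctors $\nu_{t,n}\in L^1_s$ for $e_t\sigma$ with $\sum_{t,n}\|\nu_{t,n}\|_s<\infty$. The measure $\M'=\M+\jl^s\sum_{t,n}|\nu_{t,n}|$ belongs to $\mathcal M_{2s}$. If \eqref{null} holds for $\M'$, then $v=0$ $\M$-almost everywhere by Lemma~\ref{vanish}. The same is true for $\M'-\M$, which is absolutely continuous. This proves (ii).
\end{proof}

\section{A criterion for arbitrary open sets}

We prove that each condition of Theorem~\ref{crit} is equivalent to
\begin{equation}
\A_s(\Omega)=L^1_s\quad\text{for all }s\ge0 .
\label{triv}\end{equation}

\medskip

{\bf 3.1.}
By Lemma~\ref{closA}, \eqref{triv} implies (i), and (i) obviously implies (ii). Suppose that $\A_s\ne L^1_s$ for some $s$. Let us show that both (ii) and (iii) fail.

We build a countable family of singular measures in $\A_s$, starting from any non-zero one. For each member $\mu$ of the family, each $t\in\Q^d$ and each $n\ge1$, we add a singular corrector for $e_te^{-|\lambda|}|\mu|$. The members are indexed by the finite sequences of pairs $(t,n)$, so we can make the sum of their norms finite. Put $\M=\jl^s\sum_\mu|\mu|$. This measure is non-zero and singular, and it lies in $\mathcal M_{2s}$. Lemma~\ref{vanish} applies to every $\sigma=e^{-|\lambda|}|\mu|$. Hence $\M$ is closable, and (ii) fails.

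For the rest of the paper, fix a continuous function $\chi$ supported in $\{|\lambda|\le1/2\}$ with $0\le\chi\le1$ and $I=\int\chi>0$. Suppose that \eqref{K} holds with $\e=I/2$. By Lemma~\ref{sing} there is a singular $\nu\ge0$ supported in $\{|\lambda|\le3/4\}$ such that
\[
2^sC\sum_{t\in F}\|\nu-\chi\|_{\Omega+t,s}\le I/4 .
\]
For $\delta\le1/4$, estimate \eqref{K} applies to $g=(\nu-\chi)*\kappa_\delta\ge-1$ and gives $\|g\|_{L^1}\le3I/4$. Letting $\delta\to0$, we get $\|\nu-\chi\|_0\le3I/4$. This is impossible because $\nu$ is singular. So (iii) fails.

\medskip

{\bf 3.2.}
It remains to show that \eqref{triv} implies (iii). Suppose that (iii) fails for some $s$ and $\e$, and let $Q$ be the closed unit ball. Exhausting $\Q^d$ by finite sets and letting $C\to\infty$, we find continuous functions $g_n$ supported in $Q$ with
\[
\|g_n\|_{L^1}=\e,\qquad g_n\ge-1,\qquad\|e_tg_n\|_{\Omega,s}\to0\quad(t\in\Q^d).
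\]
By the Stone--Weierstrass theorem, $\|\phi g_n\|_{\Omega,s}\to0$ for all $\phi\in C(Q)$. There is $f\in C_0^\infty(\Omega)$ with $\wh f\ne0$ on $Q$ (take a bump with small support). Testing $(\phi/\wh f)g_n$ against $\wh f$, we see that also $\int\phi g_n\to0$. Both limits are uniform on compact subsets of $C(Q)$.

We now construct a Riesz product. Let $\rho_0\ge0$ be continuous, supported in $Q$, with integral $1$. Given $\rho_j$, choose $\delta_j\le2^{-j}$ with $\|\rho_j-\rho_j*\kappa_{\delta_j}\|_{L^1}\le2^{-j}$, and put
\[
h_j=\rho_j\,g_n(\cdot-\eta),\qquad\rho_{j+1}=\rho_j+h_j\ge0 .
\]
By the uniformity just noted, we can fix $n$ so large that, for all $|\eta|\le2$,
\[
\Big|\int h_j\Big|\le2^{-j-2},\qquad\|h_j*\kappa_{\delta_i}\|_{L^1}\le2^{-j}\ \ (i\le j),\qquad\|h_j\|_{\Omega+t,s}\le2^{-j}\ \ (|t|\le j).
\]
In particular, all masses $\int\rho_j$ lie in $[1/2,3/2]$. The integral of $\|h_j\|_{L^1}$ over $|\eta|\le2$ equals $\e\int\rho_j$. So we can fix $\eta$ for which $\|h_j\|_{L^1}\ge c\e$, where $c>0$ depends only on $d$.

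Let $\mu$ be a weak-$*$ limit point of the $\rho_j$. Then $\|\mu-\rho_j\|_{\Omega+t,s}\le2^{1-j}$ for $j\ge|t|$, so $\mu\in\A_s$. Moreover, $\|\mu*\kappa_{\delta_j}-\rho_j\|_{L^1}\le3\cdot2^{-j}$. If $\mu$ were absolutely continuous, the $\rho_j$ would converge in $L^1$, contrary to $\|h_j\|_{L^1}\ge c\e$. Thus \eqref{triv} fails, and Theorem~\ref{crit} is proved. \qed

\medskip

{\bf 3.3.}
We shall use the criterion in the following form.

\begin{corollary}\label{bdd}
Let $\Omega$ be detecting and $s=d+2$. There exist a non-empty finite set $F$ and $\delta>0$ with the following property. If $g$ is a complex continuous function on $\R^d$, $|g|\le1$ and $\|g\|_{\pm(\Omega+t),s}\le\delta$ for $t\in F$ and both signs, then $\int\chi|g|\le I/4$.
\end{corollary}

\begin{proof}
Let $F_0$ and $C$ correspond to $\e=I/16$ in \eqref{K}. For $\eta>0$ choose a trigonometric polynomial $\sum_{t\in F_1}b_te_t$ within $\eta$ of $\chi$ in $L^1_s$, and put $F=F_0+F_1$. If $u$ is the real or the imaginary part of $g$, then \eqref{rules} gives $\|\chi u\|_{\Omega+t,s}\le\eta+\delta\sum|b_{t'}|$ for $t\in F_0$. Hence
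\[
\int\chi|g|\le I/8+2C|F_0|\Big(\eta+\delta\sum|b_{t'}|\Big).
\]
Choose first $\eta$ and then $\delta$ small.
\end{proof}

\section{Sufficient conditions}

In this section we prove Theorem~\ref{suff}. For an open set $\Omega$, let $\Omega^{(r)}$ be the open set of centres of closed balls of radius $r$ contained in $\Omega$.

\medskip

{\bf 4.1.}
We first remove the weight and the Bohr set.

\begin{lemma}\label{weight}
If $\sigma\in\A_s(\Omega)$ has compact support and $r>0$, then $\sigma\in\A_0(\Omega^{(r)})$.
\end{lemma}

\begin{proof}
Choose a smooth $\phi$ supported in $\{|x|<r\}$ with $\wh\phi\neq0$ on $\supp\sigma$. By Lemma~\ref{lift}, $\wh\sigma=\wh h$ on $\Omega+t$ for some $h\in L^1_s$. Testing this on the functions $f*\phi$, we see that the Fourier transforms of $\wh\phi\sigma$ and $\wh\phi h\in L^1$ agree on $\Omega^{(r)}+t$. So $\wh\phi\sigma\in\A_0(\Omega^{(r)})$, and Lemma~\ref{band} applies.
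\end{proof}

Suppose that $\Omega\supset\Gamma\cap B$ is not detecting. By \eqref{triv} and Lemmas~\ref{band} and \ref{weight}, there is a singular probability measure $\sigma\in\A_0(\Gamma^{(r)}\cap B')$, where $r$ is small and $B'$ is a smaller Bohr set. Write $B'=\beta^{-1}(V)$, where $\beta(x)=(e^{i\theta_h\cdot x})_h$ and $V\subset\T^N$ is open. Finitely many sets $\beta(t)V$, $t\in F$, cover the closure of $\beta(\R^d)$. Composing a subordinate smooth partition of unity with $\beta$, we obtain functions $m_t$ that vanish outside $B'+t$ and have sum $1$. Each $m_t$ is an absolutely convergent series of exponentials, so it multiplies $\wh{L^1}$ into itself.

By Lemma~\ref{lift}, $\wh\sigma=\wh h_t$ on $(\Gamma^{(r)}\cap B')+t$ for some $h_t\in L^1$. Therefore
\[
\wh\sigma=\sum_{t\in F}m_t\wh h_t\quad\text{on}\quad\bigcap_{t\in F}(\Gamma^{(r)}+t)\supset\Gamma^{(R)}
\]
for large $R$. The same argument applies to each $e_t\sigma$, so $\sigma\in\A_0(\Gamma^{(R)})$. The set $\Gamma^{(R)}$ again satisfies (a) or (b). Thus we may assume that $\sigma\in\A_0(\Gamma)$.

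\medskip

{\bf 4.2.}
In case (a) we may take $\Gamma=\{x_1>0\}$. For $n\ge0$ choose $h_n\in L^1$ with $\wh\sigma=\wh h_n$ for $x_1>-n$. Disintegrate $\sigma-h_0$ into measures on the lines parallel to the $\lambda_1$-axis. By Fourier uniqueness in the other variables, the transform of almost every one of them vanishes at all rational $x_1>0$, and hence on $\R_+$. By the F.~and M.~Riesz theorem these measures are absolutely continuous on their lines.

Let $K_n$ be convolution in $\lambda_1$ with the Fej\'er kernel whose transform is supported in $[-n,n]$. Dominated convergence now shows that $K_n\sigma\to\sigma$ in variation. But $K_n\sigma=K_nh_n\in L^1$, which contradicts the singularity of $\sigma$.

\medskip

{\bf 4.3.}
In case (b) we use a Whitney partition of unity by balls whose radii are small multiples of their distances to the origin. It gives smooth functions with $m_0+m_++m_-=1$, where $m_0$ has compact support, $m_\pm$ vanishes outside $\pm\Gamma$, and $|\partial^\alpha m_\pm(x)|\le C_\alpha(1+|x|)^{-|\alpha|}$. Let $\wh\sigma=\wh h_+$ on $\Gamma$ with $h_+\in L^1$, and put $h_-=\bar h_+$. Since $\sigma$ is real,
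\[
\wh\sigma=m_0\wh\sigma+m_+\wh h_++m_-\wh h_- .
\]
Let $S_\pm$ be the Fourier multiplier with symbol $m_\pm$, and $S_\pm^\sharp h=\sup_\delta|S_\pm(h*\kappa_\delta)|$. By the Hardy--Littlewood theorem, $S_\pm^\sharp$ is bounded in $L^2$. The gradients of the kernels $S_\pm\kappa_\delta$ are $O(|\lambda|^{-d-1})$ uniformly in $\delta$. So $S^\sharp_\pm$ is of weak type $(1,1)$ by the vector-valued Calder\'on--Zygmund theorem \cite{BCP}. The function $S^\sharp_\pm h$ is bounded for $h\in C_0^\infty$, and such $h$ are dense in $L^1$. Since the term with $m_0$ is the transform of a bounded function, we conclude that
\begin{equation}
\lim_{y\to\infty}y\,\big|\{\sup_\delta\sigma*\kappa_\delta>y\}\big|=0 .
\label{weak}\end{equation}

Now consider the maximal dyadic cubes $Q$ with $\sigma(Q)>y|Q|$. They carry all of $\sigma$, because $\sigma$ is singular, and they satisfy $\sigma(Q)\le2^dy|Q|$. So their total volume is at least $2^{-d}/y$. For large $y$ they are small, and $\sup_\delta\sigma*\kappa_\delta\ge c'y$ on each of them, with a fixed $c'>0$. This contradicts \eqref{weak}. \qed

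\section{Configurations in minimal systems}

{\bf 5.1.}
Fix integers $m\ge2$ and $k,L\ge1$, and put $D=k(m+1)$. Coordinates in $\Z^D$ are indexed by the pairs $(j,c)$, $1\le j\le k$, $0\le c\le m$. For $p\in\Z^D$ and a family of vectors $a=(a_{j,c})$, write $p\cdot a=\sum p_{j,c}a_{j,c}$. For $1\le c\le m$, let $P_c\subset\Z^D$ be the set of all $p$ for which this linear form is
\begin{equation}
a_{j,0}+a_{j,c}+\sum_{i\ne j}\sum_{b=1}^m\ell_{i,b}\,a_{i,b},\qquad1\le j\le k,\quad|\ell_{i,b}|\le L .
\label{pattern}\end{equation}
These sets are pairwise disjoint. Let $P$ be their union.

Throughout this section $X$ is a minimal subshift over a finite alphabet, with shifts $T^n$, $n\in\Z^d$. Let $\pi:X\to Z$ be its maximal equicontinuous factor. Thus $Z$ is a compact metrizable abelian group and $\pi(T^nx)=\pi(x)+\alpha(n)$, where $\alpha$ is a homomorphism with dense range. A subset of a lattice is \emph{syndetic} if finitely many of its translates cover the lattice. It is \emph{piecewise syndetic} if finitely many of its translates cover a thick set.

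\begin{theorem}\label{conf}
Let $U_1,\dots,U_m\subset X$ be open sets with $\pi(U_c)=Z$, and let $y\in X$. Then the set of $a\in(\Z^d)^D$ such that $T^{p\cdot a}y\in U_c$ for all $c$ and all $p\in P_c$ is syndetic.
\end{theorem}

We use some standard facts from \cite{Au,HS}. If a finite union is piecewise syndetic, so is one of its terms. A set $A\subset\Z^d$ is called IP$^*$ if, for every sequence $n_1,n_2,\dots$, it contains a sum $\sum_{h\in\gamma}n_h$ over some non-empty finite set $\gamma$. Such sets are syndetic, and by Hindman's theorem they are closed under finite intersections. If $O$ is a neighbourhood of zero in $Z$, then $\alpha^{-1}(O)$ is IP$^*$. If $A$ is IP$^*$, so are $\{n:\ell n\in A\}$ for $\ell\in\Z$ and $qA$ for $q\ge1$. (For the latter, group the sequence into blocks with sums in $q\Z^d$.)

Say that a family $(W_p)_{p\in P}$ of open subsets of $X$ is \emph{realized} if $T^{p\cdot a}x\in W_p$ for some $x,a$ and all $p$. The next lemma holds for any finite set $P\subset\Z^D$. The argument is Glasner's \cite{Gl}.

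\begin{lemma}\label{synd}
If $(W_p)$ is realized and $y\in X$, then the pairs $(n,a)$ with $T^{n+p\cdot a}y\in W_p$ for all $p$ form a syndetic set.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the Ellis semigroup of $X$, and let $u\in\mathcal E$ be a minimal idempotent fixing $y$. The Ellis semigroup of the action $(T^{n+p\cdot a})_{p\in P}$ on $X^P$ is a subsemigroup of $\mathcal E^P$ containing $(u,\dots,u)$. This idempotent is minimal in it, since each coordinate of a smaller idempotent must equal $u$. Hence the orbit closure of $(y,\dots,y)$ is minimal. It contains the diagonal, so it meets $\prod W_p$, and the visits to this set are syndetic.
\end{proof}

\medskip

{\bf 5.2.}
The main step replaces an open set by one with much stronger recurrence.

\begin{lemma}\label{enlarge}
There is an invariant dense $G_\delta$ set $X_0\subset X$ with the following property. For every open $U\subset X$ there exists an open set $\wt U$ such that
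\begin{enumerate}[\rm(a)]
\item $\wt U\cap U$ is dense in $U$;
\item a realized family $(W_p)_{p\in P}$ stays realized when one entry equal to $\wt U$ is replaced by $U$;
\item $\{n:T^nx\in\wt U\}$ is IP$^*$ for every $x\in\wt U\cap X_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to obtain (b) for one given position $p$, since we can then intersect the resulting sets over $p\in P$. Put $P'=(P-p)\setminus\{0\}$ and
\[
\Delta(x,a)=(T^{\ell\cdot a}x)_{\ell\in P'}\in X^{P'} .
\]
Let $N$ be the closure of the range of $\Delta$. The maps $\tau^a=\prod_\ell T^{\ell\cdot a}$ and the diagonal shifts are commuting homeomorphisms of $N$. Let $C$ be the closure of $\{\Delta(x,a):x\in U,\ a\in(\Z^d)^D\}$, and let $C^\circ$ be its interior in $N$. Both sets are invariant under all $\tau^a$. Define
\[
\wt U=\{x:\Delta(x,0)\in C^\circ\}.
\]

(a) Suppose that a non-empty open set $V\subset U$ misses $\wt U$. Then $\Delta(V,0)$ lies in $C\setminus C^\circ$, which is closed, nowhere dense in $N$ and $\tau$-invariant. Finitely many shifts of $V$ cover $X$. Hence finitely many diagonal shifts of $C\setminus C^\circ$ cover $N$, which is impossible.

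(b) If the family is realized and $W_p=\wt U$, then $\Delta(x,a)\in\prod_{\ell\in P'}W_{p+\ell}$ for some $x\in\wt U$ and some $a$. This point belongs to $C$. So the same open product contains a point $\Delta(x',a')$ with $x'\in U$, as required.

(c) For an open set $V$ put
\[
S(x,V)=\{a:\Delta(x,a)\in V^{P'}\},\qquad K(V)=\{x\in V:S(x,V)\text{ is piecewise syndetic}\}.
\]
The set $K(V)$ is Borel. Let $V\neq\emptyset$ and $y\in X$. By Lemma~\ref{synd} for the constant family $V$ on $P'\cup\{0\}$, the pairs $(n,a)$ with $T^ny\in V$ and $a\in S(T^ny,V)$ form a syndetic set. So the union of finitely many of its sections, $n$ being fixed in each, is syndetic. One of them is piecewise syndetic, that is, $T^ny\in K(V)$ for some $n$.

Thus the shifts of $K(V)$ cover $X$, and $K(V)$ is not meagre. Applying this to all open subsets of $V$ and using the Baire property, we see that $V\setminus K(V)$ is meagre. Let $X_0$ be an invariant dense $G_\delta$ set avoiding $V\setminus K(V)$ for each of the countably many clopen sets $V$.

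Now let $x\in\wt U\cap X_0$. Choose a clopen $V\ni x$ with $V^{P'}\cap N\subset C^\circ$, and put $S=S(x,V)$. Since $0\notin P'$, there are an integer $q\ge1$ and vectors $b_\ell\in\Z^D$ with $\ell\cdot b_\ell=q$ for all $\ell\in P'$. For $n\in\Z^d$, let $b_\ell n\in(\Z^d)^D$ be obtained by multiplying $n$ by the coordinates of $b_\ell$. We claim that
\[
A=\{n:\ \text{there is $a$ with }a+b_\ell n\in S\text{ for all }\ell\in P'\}
\]
is IP$^*$. Indeed, let $S+F$ be thick with $F$ finite, and let $n_1,n_2,\dots$ be given. For any $R$ there is $a_0$ such that $a_0+\sum_{h\le R}b_{\ell_h}n_h\in S+F$ for all words $(\ell_1,\dots,\ell_R)$ over $P'$. Colour each word by an element $f\in F$ for which this point lies in $S+f$. For large $R$, the Hales--Jewett theorem gives a monochromatic combinatorial line. If $\gamma$ is its set of variable positions, then $\sum_{h\in\gamma}n_h\in A$.

For $n\in A$ and a corresponding $a$ we have
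\[
T^{\ell\cdot a}T^{qn}x=T^{\ell\cdot(a+b_\ell n)}x\in V,\qquad\ell\in P'.
\]
So $\Delta(T^{qn}x,a)\in C^\circ$, and $T^{qn}x\in\wt U$ by $\tau$-invariance. Since $qA$ is IP$^*$, (c) follows.
\end{proof}

\medskip

{\bf 5.3.}
We also need the following theorem (\cite{BFW} for $d=1$, \cite{BBF} in general): the sum of two subsets of $\Z^d$ of positive upper Banach density contains a set $\beta^{-1}(O)\cap H$. Here $H$ is thick, $\beta$ is a homomorphism with dense range in a compact metrizable abelian group $Z'$, and $O\subset Z'$ is open and non-empty.

\begin{lemma}\label{fibre}
If $R\subset X$ is open and non-empty and $A\subset\Z^d$ is syndetic, then the closure $C$ of $\bigcup_{b\in A}T^bR$ contains a fibre of $\pi$.
\end{lemma}

\begin{proof}
Fix $y\in X$. The set $\{n:T^ny\in C\}$ contains the sum of the syndetic sets $A$ and $\{n:T^ny\in R\}$, and hence a set $\beta^{-1}(O)\cap H$ as above. Take a limit point of $(T^{n_i}y,\beta(n_i))$, where the $n_i$ are centres of growing balls in $H$. Let $X'\subset X\times Z'$ be a minimal subset of its orbit closure. Then $X'$ projects onto both factors, and $x\in C$ whenever $(x,z')\in X'$ and $z'\in O$.

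A translate of $X'$ in the second coordinate is minimal, so it equals $X'$ or is disjoint from it. Hence the section of $X'$ over $x$ is a coset $\psi(x)$ of the closed subgroup $K\subset Z'$ preserving $X'$. The map $\psi:X\to Z'/K$ has a closed graph and is equivariant. It is therefore an equicontinuous factor, and it is constant on the fibres of $\pi$. If $(x,z')\in X'$ and $z'\in O$, the whole fibre through $x$ lies in $C$.
\end{proof}

\medskip

{\bf 5.4.}
We now prove Theorem~\ref{conf}. Put $V_c=\wt U_c$. Finitely many shifts of a non-empty clopen set cover $X$, so its image under $\pi$ has interior. Hence preimages of meagre sets are meagre. Together with $\pi(U_c)=Z$ and Lemma~\ref{enlarge}(a), this shows that $\pi(V_c\cap X_0)$ is not meagre in any non-empty open set. Being analytic, it has the Baire property, so it is residual. Thus we can choose $z\in Z$ and points
\[
y_c\in V_c\cap X_0,\qquad\pi(y_c)=z,\qquad c=1,\dots,m,
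\]
with $z$ outside the boundaries of the images of all clopen sets. Then $\pi$ maps every neighbourhood of $y_c$ onto a neighbourhood of $z$.

Call an open set $V$ \emph{stable} if $\{n:T^nx\in V\}$ is IP$^*$ for all $x\in V\cap X_0$. The sets $V_c$ are stable, and stability is preserved by shifts and finite intersections. For $b_1,\dots,b_h\in\Z^d$ put
\[
V[b_1,\dots,b_h]=\{x:T^{\ell_1b_1+\dots+\ell_hb_h}x\in V\text{ for all integers }|\ell_i|\le L\}.
\]
If $V$ is stable, so is this set. Moreover, $\{b:x\in V[b]\}$ is then IP$^*$ for each $x\in V\cap X_0$.

By induction on $j$ we choose $\mathbf a_j=(a_{j,1},\dots,a_{j,m})$ so that
\begin{align*}
&y_c\in V_c^j:=V_c[\mathbf a_1,\dots,\mathbf a_j],&&1\le c\le m,\\
&W_i^j:=\bigcap_{c=1}^mT^{-a_{i,c}}V_c[\mathbf a_h:h\le j,\ h\ne i]\ne\emptyset,&&1\le i\le j .
\end{align*}
Suppose this holds for some $j\ge0$. Fix $x_i\in W_i^j\cap X_0$ and an open neighbourhood $O$ of zero with $z+\ov{O+O}\subset\bigcap_c\pi(V_c^j)$. We choose $b_1,\dots,b_m$ in turn. At step $h$ we require
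\begin{gather}
y_c\in V_c^j[b_1,\dots,b_h]\ \ (c\le m),\qquad x_i\in W_i^j[b_1,\dots,b_h]\ \ (i\le j),\qquad\alpha(b_h)\in O,
\label{rec}\\
R_h:=\pi^{-1}(z+O)\cap\bigcap_{c\le h}T^{-b_c}V_c^j\ne\emptyset .
\label{link}\end{gather}
Once the previous steps are done, the vectors $b_h$ satisfying \eqref{rec} form an IP$^*$ set $A$. By Lemma~\ref{fibre}, the closure of $\bigcup_{b\in A}T^bR_{h-1}$ contains a fibre. This fibre lies over a point of $z+\ov{O+O}$, so it meets the open set $V_h^j$. Hence some $b_h\in A$ also satisfies \eqref{link}. Set $\mathbf a_{j+1}=(b_1,\dots,b_m)$. Then $y_c\in V_c^{j+1}$, $x_i\in W_i^{j+1}$ for $i\le j$, and $W_{j+1}^{j+1}\supset R_m$. The induction is complete.

Finally, choose $a_{j,0}$ with $T^{a_{j,0}}y\in W_j^k$. By \eqref{pattern}, the family equal to $V_c$ on each $P_c$ is realized. Applying Lemma~\ref{enlarge}(b) at one position after another, we see that the family equal to $U_c$ on each $P_c$ is realized. It remains to apply Lemma~\ref{synd} and to absorb $n$ by adding it to every $a_{j,0}$. \qed

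\section{Necessary conditions}

{\bf 6.1.}
The sets $P_c$ are disjoint, and yet one bounded function can be close in $L^1$ to polynomials with spectra in each of them. The torus carries its normalized Haar measure.

\begin{lemma}\label{Kak}
Let $m\ge2$ and $\e>0$. There exist $k$, $L$ and trigonometric polynomials $G,\Phi_1,\dots,\Phi_m$ on $\T^D$ such that the spectrum of $\Phi_c$ lies in $P_c$ and
\[
|G|\le1,\qquad\|G\|_{L^1}\ge1/2,\qquad\|G-\Phi_c\|_{L^1}\le\e,\quad c=1,\dots,m.
\]
\end{lemma}

\begin{proof}
We may assume $\e<1$. Write $z_j=(z_{j,1},\dots,z_{j,m})$. Let $J\subset\T^m$ be the set where all coordinates are within $\e/2$ of $1$, and let $\eta\in(0,1)$ be its measure. Split $\{1,\dots,k\}$ into $N$ consecutive blocks of length $n$. At a given point of $\T^D$, call a block \emph{sparse} if $z_j\in J$ for at most one of its indices.

Let $\psi_j$ be the indicator of the following event: no block preceding that of $j$ is sparse, and $z_i\notin J$ for all $i\neq j$ in the block of $j$. It depends only on the variables $z_i$ with $i\ne j$. Put
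\[
\Phi_c^0=\sum_jz_{j,0}\,z_{j,c}\,\psi_j,\qquad G^0=\sum_jz_{j,0}\,\mathbf 1_J(z_j)\,\psi_j .
\]
Only the first sparse block contributes, and there are three cases.

If no block is sparse, all these functions vanish. If the first sparse block has exactly one index $j$ with $z_j\in J$, then only $\psi_j$ is non-zero, so $|G^0|=1$ and $|G^0-\Phi_c^0|\le\e/2$. If it has no such index, then $G^0=0$, and the mean of $|\Phi_c^0|$ over the variables $z_{j,0}$ is at most $\sqrt n$. The blocks are independent, so the third case has probability at most
\[
\frac{(1-\eta)^n}{(1-\eta)^n+n\eta(1-\eta)^{n-1}}\le\frac1{n\eta}.
\]
Hence $\|G^0-\Phi_c^0\|_{L^1}\le\e/2+1/(\eta\sqrt n)$. Choose $n$ so that this is at most $\e$ and $n\eta\ge8$. Then choose $N$ so that the first case has probability at most $1/8$. Now $|G^0|\le1$ and $\|G^0\|_{L^1}\ge3/4$. For $G$ and $\Phi_c$ take the Fej\'er means of $G^0$ and $\Phi_c^0$ of a large order $L$.
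\end{proof}

For $a\in(\R^d)^D$ define $\Psi_a:\R^d\to\T^D$ by $\Psi_a(\lambda)=(e^{-ia_{j,c}\cdot\lambda})_{j,c}$. Call a sequence of such $a$ \emph{generic} if $|v\cdot a|\to\infty$ along it for every $v\in\Z^D\setminus\{0\}$. By the Riemann--Lebesgue lemma and uniform approximation, along a generic sequence
\begin{equation}
\int\Theta(\Psi_a(\lambda))\phi(\lambda)\,d\lambda\to\int_{\T^D}\Theta\int\phi,\qquad\Theta\in C(\T^D),\quad\phi\in L^1(\R^d).
\label{equi}\end{equation}

\medskip

{\bf 6.2.}
Let us prove Theorem~\ref{nec}. Suppose that $\Omega$ is detecting but the conclusion fails for a thick set $H$. Take $s$, $F$ and $\delta$ from Corollary~\ref{bdd}, and list the sets $\pm(\Omega+t)$, $t\in F$, as $\Omega_1,\dots,\Omega_m$, where $m=2|F|$. The intersection of a thick set with a translate of itself is thick. Hence no $\Omega_c$ contains the intersection of a Bohr set with a thick subset of $H$.

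Apply Lemma~\ref{Kak} with $\e\int\jl^{-s}d\lambda<\delta/2$. If $x'\notin\Omega_c$, then $\|e_{-x'}\|_{\Omega_c,s}=0$. Also $\|e_{-x}-e_{-x'}\|_s\le C|x-x'|$, because $s=d+2$. So we can fix $r>0$ so small that
\begin{equation}
\|\Phi_c\circ\Psi_a\|_{\Omega_c,s}\le\delta/2\quad\text{if}\quad\dist(p\cdot a,\R^d\setminus\Omega_c)\le r\sqrt d\ \text{ for all }p\in P_c .
\label{near}\end{equation}

Define $\omega:\Z^d\to\{0,1\}^m$ by letting $\omega_c(n)=0$ exactly when $r(n+[-1,1]^d)\subset\Omega_c$, and put $T^n\omega=\omega(\cdot+n)$. The limits of the sequences $T^{n_i}\omega$ with $|n_i|\to\infty$ and $\dist(rn_i,\R^d\setminus H)\to\infty$ form a non-empty closed invariant set. Let $X$ be a minimal subset of it, and fix such a limit $y=\lim T^{n_i}\omega$ in $X$. We may assume that $\alpha(n_i)$ converges to some $z_1\in Z$. Put $U_c=\{x\in X:x_c(0)=1\}$.

We claim that $\pi(U_c)=Z$. Otherwise there is a non-empty open set $O\subset Z$ such that $\ov O+\pi(y)-z_1$ misses the compact set $\pi(U_c)$. For large $i$ we then have $y_c(n-n_i)=0$ for all $n\in\alpha^{-1}(O)$. So $\omega_c(n)=0$ for those of them with $|n-n_i|\le R_i$, where $R_i\to\infty$. Therefore $\Omega_c$ contains the intersection of $r(\alpha^{-1}(O)+[-1,1]^d)$ with a thick subset of $H$. But $\alpha^{-1}(O)$ contains the integer points of a set \eqref{Bohr} with $x_0\in\Z^d$. Adding $2\pi$ times the coordinate vectors to its frequencies and decreasing its width, we obtain a Bohr set inside $\alpha^{-1}(O)+[-1,1]^d$. This contradiction proves the claim.

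Thus Theorem~\ref{conf} applies. A syndetic set is not covered by finitely many slabs $\{a:|v\cdot a|\le R\}$, $v\ne0$. So the set given by that theorem contains a generic sequence. In each term $a$ of this sequence, add $n_i$ to all $a_{j,0}$, where $i$ is large depending on the term. Then
\[
\omega_c(p\cdot a)=1,\qquad p\in P_c,\quad c=1,\dots,m.
\]
Each $v\cdot a$ is either unchanged or is changed by a non-zero multiple of $n_i$. Hence we can keep the sequence generic.

Put $g=G\circ\Psi_{ra}$. By \eqref{near} and \eqref{equi}, far along the sequence we have
\[
\|g\|_{\Omega_c,s}\le\|(G-\Phi_c)\circ\Psi_{ra}\|_s+\delta/2\le\delta,\qquad c=1,\dots,m.
\]
On the other hand, $\int\chi|g|\to I\|G\|_{L^1}\ge I/2$. This contradicts Corollary~\ref{bdd}. \qed

\medskip

{\bf 6.3.}
We can now prove Theorem~\ref{main}. Sufficiency is contained in Theorem~\ref{suff}. Let $\Gamma\cap\Lambda$ be detecting.

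Suppose that $\Gamma$ is neither $\R^d$ nor a half-space. Then it lies in two half-spaces $\{x\cdot\xi_1<b\}$ and $\{x\cdot\xi_2<b\}$ with distinct unit normals. For large $j$, the ball of radius $\sqrt j$ centred at $j(\xi_1-\xi_2)$ misses both $\Gamma$ and $-\Gamma$. This contradicts Theorem~\ref{nec}.

It remains to find a Bohr set in $\Lambda$. Write $B_\e$ for the set \eqref{Bohr}. By Theorem~\ref{nec}, $\Lambda$ contains the intersection of some $B_\e$ with a thick set. So the function $u$ in the definition of repetitivity is at least some $\eta>0$ on $B_{\e/2}\cap H$, for a thick set $H$. By repetitivity there are vectors $t_n$ such that $H$ contains the ball of radius $n$ about $t_n$ and $u(\cdot+t_n)\to u$ pointwise. Passing to a subsequence, we may assume that $|e^{i\theta_h\cdot(t_n-t_1)}-1|<\e/4$ for all $h$ and $n$. If $x\in B_{\e/4}-t_1$, then $x+t_n\in B_{\e/2}\cap H$ for large $n$, and so $u(x)\ge\eta$. Thus $B_{\e/4}-t_1\subset\Lambda$. \qed

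\section{Discussion}

{\bf 7.1.}
One might hope that the condition of Theorem~\ref{nec} characterizes all detecting sets. It does not, and neither does any condition on the limits of translates of the pair $(\Omega,-\Omega)$ at infinity.

Consider subsets of $\R$ obtained by deleting a sequence of closed intervals. Assume that their lengths tend to infinity, and that so do the gaps in the family formed by them and their reflections. All these sets satisfy the conclusion of Theorem~\ref{nec}. They also have the same limit pairs: one member is $\R$, and the other is $\R$, a half-line or empty.

If we delete $[(-2)^n-n,(-2)^n+n]$ for all large $n$, the set is detecting by Theorem~\ref{suff}(b). To get a non-detecting set $\Omega$, apply Lemma~\ref{Kak} at stage $n$ with $m=2$ and $\e=1/n$. Let $s=d+2=3$. By \eqref{equi} we can choose $a\in\R^D$ so that $g_n=G\circ\Psi_a$ satisfies
\[
\int\chi|g_n|>I/3,\qquad\|g_n-\Phi_c\circ\Psi_a\|_s\le C/n,\quad c=1,2.
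\]
We can also make the points $\pm p\cdot a$, $p\in P$, lie at distance at least $4n$ from each other and from those of the earlier stages. Delete the intervals of radius $n$ about $p\cdot a$ for $p\in P_1$, and about $-p\cdot a$ for $p\in P_2$. Then $\|g_n\|_{\pm(\Omega+t),s}\le C/n$ for $|t|\le n$. By Corollary~\ref{bdd}, $\Omega$ is not detecting.

\medskip

{\bf 7.2.}
Closable singular measures can be taken finite after an arbitrarily small shrinking of the set. Indeed, let $\Omega$ be non-detecting and $r>0$ small. By Lemma~\ref{weight}, the construction of Subsection~3.1 applies to $\Omega^{(r)}$ with $s=0$. It gives a non-zero finite singular measure closable on $\Omega^{(r)}$, whose kernel $w$ is bounded and continuous.

\medskip

{\bf 7.3.}
On a detecting set the closable measures are completely known. On other sets, Theorem~\ref{major} describes them only up to the addition of an absolutely continuous measure. We do not determine how large the absolutely continuous part has to be for a given singular part.

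\end{document}
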